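# A Higman embedding with a Tits alternative and a prescribed length function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Olshanskii embedded every group $G$ with a length function $\ell$ in a 2-generated group that realizes $\ell$ and satisfies a Tits alternative relative to $G$. His construction uses infinitely many relations. We show that the ambient group can be taken finitely presented whenever $(G,\ell)$ is effectively given, with $\mathbb Z^2$ as the only addition to his list of subgroups. Consequently, Higman's embedding can be made to preserve the Tits alternative. We also obtain a finitely presented group without the rapid decay property in which all amenable subgroups are free abelian of rank at most 2 and undistorted. This solves a problem of Sapir.

## 1. Introduction

A *length function* on a group $G$ is a map $\ell:G\to\mathbb N$ that vanishes exactly at $1$ and satisfies, for some constant $C$,
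$$\ell(g^{-1})=\ell(g),\qquad \ell(gh)\le \ell(g)+\ell(h),\qquad \#\{g:\ell(g)\le n\}\le C^n .$$
Two functions are *equivalent* if each is at most a constant multiple of the other.

A subgroup $G\le H$ is *malnormal* if $G\cap hGh^{-1}=1$ for all $h\notin G$. It has the *congruence extension property* (CEP) if every epimorphism $G\to\bar G$ extends to a homomorphism from $H$ to a group containing $\bar G$. We write r.e. for recursively enumerable.

### Known results

Olshanskii [O16], building on [O99], proved that every pair $(G,\ell)$ embeds in a 2-generated group $H$ whose word length on $G$ is equivalent to $\ell$, with $G$ malnormal and CEP. His main theorem says that every subgroup of $H$ is conjugate into $G$, is infinite cyclic or infinite dihedral, or contains a free group of rank 2. The cyclic subgroups not conjugate into $G$ are undistorted. Obraztsov [Ob] obtains even stronger control of proper subgroups, without control of length. Both constructions use infinitely many relations.

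For finitely presented ambient groups, Olshanskii refined Higman's theorem [Hi] as follows.

**Theorem O** ([O97]; see also [OS]). *Every finitely generated recursively presented group embeds without distortion in a finitely presented group.*

He also characterized the length functions that a finitely generated group can inherit from a finitely presented one (see [OS]). Wagner [Wa], using noisy S-machines, proved that the embedding in Theorem O can be made malnormal and CEP, and can preserve solvability of the word problem. He also realized every computable length function by a malnormal CEP embedding. Other recent refinements, such as [BM], concern higher finiteness properties.

These theorems give no Tits alternative for the finitely presented group. Sapir used [O16] to construct a finitely generated group without the rapid decay property (RD) whose amenable subgroups are cyclic and undistorted. He then asked [Sa, Problem 4.3]:

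> Is there a finitely presented group without property RD and without amenable subgroups of superpolynomial growth?

To my knowledge this has remained open.

### New results

Call $(G,\ell)$ *effective* if there are an r.e. set $\mathcal C$ of nonempty positive words in two letters $a,b$ and a surjection $\mathcal C\to G$, $w\mapsto\bar w$, such that:

- **(E1)** the set $\{(u,v,w)\in\mathcal C^3:\bar u\bar v=\bar w\}$ is r.e.;
- **(E2)** on $G\setminus\{1\}$, the function $\ell$ is equivalent to $g\mapsto\min\{|w|:\bar w=g\}$.

This is a variant of condition (D4) of [OS]. It holds in each of the following cases.

1. $G$ is an r.e. subgroup of a finitely presented group, with the induced length. Here "r.e. subgroup" means that the words representing its elements form an r.e. set, as holds for every finitely generated subgroup. Encode the generators and their inverses by blocks of a fixed length.
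2. $G=\langle x_1,x_2,\ldots\rangle$ is recursively presented, on finitely or infinitely many generators, and $\ell$ is the word length with weight $i$ on $x_i$. Encode $x_i$ by $ab^{2i-1}$ and $x_i^{-1}$ by $ab^{2i}$.
3. $G$ has a computable multiplication table and $\ell$ is computable. Choose $k\ge2$ with $2^k\ge C$. Encode $1$ by $a$, and each $g\ne1$ in turn by the first unused word of length $k\ell(g)$.

**Theorem A.** *Let $(G,\ell)$ be effective. Then $G$ embeds, as an r.e. subgroup, in a 2-generated **finitely presented** group $H$ with the following properties.*

*(i) The word length of $H$, restricted to $G$, is equivalent to $\ell$.*

*(ii) $G$ is malnormal in $H$ and has the CEP.*

*(iii) Every subgroup of $H$ satisfies one of the following:*

1. *it is conjugate to a subgroup of $G$;*
2. *it is an undistorted copy of $\mathbb Z$ or $\mathbb Z^2$ that meets every conjugate of $G$ trivially;*
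3. *it is an undistorted infinite dihedral group, whose involutions are conjugate into $G$;*
4. *it contains a free group of rank 2.*

By case 1 above, effectiveness is also necessary for this conclusion. In particular, for finitely generated $G$, the theorem covers every length function that $G$ inherits from any finitely presented group.

A group satisfies the *Tits alternative* if each of its subgroups is virtually solvable or contains a free group of rank 2.

**Corollary B.** *Every countable recursively presented group satisfying the Tits alternative embeds in a 2-generated finitely presented group satisfying the Tits alternative.*

**Corollary C.** *There is a 2-generated finitely presented group without property RD in which every subgroup either contains a free group of rank 2 or is an undistorted free abelian group of rank at most 2.*

Corollary C answers Sapir's question, whether growth is measured intrinsically or in the ambient metric.

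The subgroups $\mathbb Z^2$ do occur in our construction, and I do not know whether they can be avoided. For this reason the Morse property of cyclic subgroups proved in [O16] is not retained.

### Method

Higman's rope trick [Hi], [LS, IV.7] makes a group a direct factor of a larger subgroup. This destroys malnormality and creates many new subgroups. We avoid applying it to the given group $E$. A relative Rips construction first makes the relations of $E$ consequences of the relations of a finitely generated subgroup $N$ that meets every conjugate of $E$ trivially. We then apply a version of the rope trick to $N$.

The Rips construction is from [Ri]. For HNN and relatively hyperbolic versions, see [Wi] and [BO]. The use of exponentially many code words comes from [O99], and our two-generator step follows the pattern of [HNN]. The proof of Theorem A uses only Theorem O, standard Bass–Serre theory [Se], and Stallings graphs [St].

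## 2. Tame extensions

A group is *small* if it contains no free subgroup of rank 2. Subgroups and quotients of small groups are small. All actions on trees are without inversions.

A *seminorm* on a group is a nonnegative real function $\lambda$ with $\lambda(1)=0$, $\lambda(g^{-1})=\lambda(g)$ and $\lambda(gh)\le\lambda(g)+\lambda(h)$. Sums, finite maxima and pullbacks of seminorms are seminorms. So is the *displacement* $g\mapsto\operatorname{dist}(o,go)$ of a vertex $o$ of a tree on which the group acts. On a finitely generated group, every seminorm is at most a constant multiple of the word length.

A finitely generated subgroup $S$ is *$\lambda$-undistorted* if $|s|_S\le C\lambda(s)+C$ for some $C$ and all $s\in S$. This property is invariant under conjugation. In a finitely generated ambient group, it implies that $S$ is undistorted in the usual sense.

**Lemma 1.** *Let a small group $S$ act on a tree. Suppose that, for some $k$, no nontrivial element fixes a segment of length $k$ pointwise. Then either $S$ fixes a vertex, or $S$ is isomorphic to $\mathbb Z$ or $D_\infty$ and contains a hyperbolic element. In the second case $S$ is undistorted for the displacement.*

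*Proof.* A small group acting on a tree fixes a vertex, fixes an end, or preserves a line [PV]. If $S$ preserves a line, it acts faithfully on it, and the conclusion follows. If $S$ fixes an end, its elliptic elements fix rays and so are trivial. Signed translation length toward the end then embeds $S$ in $\mathbb Z$. ∎

**Lemma 2.** *(a) Let $\lambda_1,\lambda_2$ be seminorms on $V_1,V_2$ that agree on a common subgroup $L$. Then $V_1*_LV_2$ has a seminorm $\lambda$ with $\lambda|_{V_1}=\lambda_1$ and $\lambda|_{V_2}\ge\lambda_2$.*

*(b) Let $\lambda_1$ be a seminorm on $V_1$, and let $\varphi:A\to B$ be an isomorphism of subgroups that preserves $\lambda_1$. Then $\lambda_1$ extends to a seminorm $\lambda$ on the HNN extension defined by $\varphi$.*

*In both cases $\lambda$ can be chosen at least as large as the displacement of the vertex $V_1$ in the Bass–Serre tree.*

*Proof.* (a) Let $\lambda_0(h)$ be the infimum of the sum of the seminorms of the factors, over all factorizations of $h$ into elements of $V_1\cup V_2$. This is a seminorm. Suppose $h\in V_1\cup V_2$ and a factorization has at least two factors. By the normal form theorem, two consecutive factors lie in the same $V_i$, and merging them does not increase the sum. Hence $\lambda_0|_{V_i}=\lambda_i$.

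(b) Let $\lambda_0(h)$ be the infimum of $\sum\lambda_1(v_i)$ over all expressions $h=v_0t^{\pm1}v_1\cdots t^{\pm1}v_k$ with $v_i\in V_1$. If $h\in V_1$ and $k>0$, Britton's lemma gives a pinch, and removing it does not increase the sum. Hence $\lambda_0|_{V_1}=\lambda_1$.

In both cases, add the displacement to $\lambda_0$. ∎

**Definition 3.** Let $E\le P$, and let $\mu$ be a seminorm on $E$. We call $P$ *$\mu$-tame over $E$* if there is a seminorm $\lambda$ on $P$, called a *witness*, such that:

- **(T1)** $E$ is malnormal in $P$ and has the CEP;
- **(T2)** $\lambda|_E=\mu$;
- **(T3)** every small subgroup of $P$ not conjugate into $E$ is isomorphic to $\mathbb Z$, $D_\infty$ or $\mathbb Z^2$, and is $\lambda$-undistorted.

We add the word *strictly* if $\mathbb Z^2$ does not occur in (T3). We say *tame* if $P$ is $\mu$-tame for every $\mu$.

These notions are transitive: if $P$ is $\mu$-tame over $E$ with witness $\lambda$, and $P'$ is $\lambda$-tame over $P$, then $P'$ is $\mu$-tame over $E$. By (T3), finite subgroups of $P$ are conjugate into $E$.

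**Lemma 4.** *If $N\le P$ and $K$ is (strictly) tame over $N$, then $P*_NK$ is (strictly) tame over $P$. In particular, $P*F$ is strictly tame over $P$ for every free group $F$ of finite rank.*

*Proof.* Since $N$ is malnormal in $K$, no nontrivial element fixes two edges at a $K$-vertex of the Bass–Serre tree. So no nontrivial element fixes two $P$-vertices or a segment of length 3. The first statement gives malnormality of $P$.

Given $\mu$ on $P$, take a witness on $K$ for $\mu|_N$ and apply Lemma 2(a). This gives (T2), and Lemma 1 gives (T3).

Given an epimorphism $P\to\bar P$, let $\bar N$ be the image of $N$. Extend $N\to\bar N$ to a homomorphism $K\to\bar K$ with $\bar K\ge\bar N$. The resulting map to $\bar P*_{\bar N}\bar K$ proves the CEP. ∎

## 3. Three HNN extensions

Let $E$ be a group with a seminorm $\mu$, and let $\Sigma$ be a finite alphabet. Denote the two retractions of $E*F(\Sigma)$ by
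$$r:E*F(\Sigma)\to F(\Sigma),\qquad s:E*F(\Sigma)\to E.$$
Let $\nu(x)$ be the number of letters from $\Sigma^{\pm1}$ in the normal form of $x$. View $E*F(\Sigma)$ as a multiple HNN extension of $E$ over the trivial group. Then $\nu$ is the displacement of the vertex $E$ in its Bass–Serre tree $\mathcal T_0$, whose edge stabilizers are trivial.

Consider families $(\alpha_j)$ and $(\beta_j)$ in $E*F(\Sigma)$ with the following property.

- **(H1)** The families $(r(\alpha_j))$ and $(r(\beta_j))$ are free bases of malnormal subgroups $\bar A$ and $\bar B$ of $F(\Sigma)$, and no nontrivial element of $\bar A$ is conjugate into $\bar B$.

Then $r$ is injective on $A=\langle\alpha_j\rangle$ and on $B=\langle\beta_j\rangle$, and $\alpha_j\mapsto\beta_j$ defines an isomorphism $\varphi:A\to B$. We also require the following.

- **(H2)** $\varphi$ preserves $\nu$, and $\mu(s(x))\le C\nu(x)$ for some $C\ge1$ and all $x\in A\cup B$.

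**Lemma 5.** *Under (H1) and (H2), the group*
$$P=\langle E*F(\Sigma),\,t\mid t\alpha_jt^{-1}=\beta_j\text{ for all }j\rangle$$
*is strictly $\mu$-tame over $E$.*

*Proof.* Suppose $1\ne x\in A$, $g\in E*F(\Sigma)$ and $gxg^{-1}\in A\cup B$. We claim that $gxg^{-1}\notin B$ and $g\in A$. By (H1), $gxg^{-1}\notin B$ and $r(g)\in\bar A$. Multiplying $g$ on the left by an element of $A$, we may assume $r(g)=1$. Then $gxg^{-1}=x$, since $r$ is injective on $A$.

As $r(x)\ne1$, the element $x$ is hyperbolic on $\mathcal T_0$. Its centralizer acts faithfully by translations on its axis, so the centralizer is infinite cyclic and $r$ is injective on it. Thus $g=1$, proving the claim. The same holds with $A$ and $B$ interchanged.

It follows that no nontrivial element fixes a segment of length 2 in the Bass–Serre tree of $P$. A nontrivial element of $E$ is killed by $r$, so it fixes no edge at the base vertex. It therefore fixes only that vertex. Hence $E\cap hEh^{-1}\ne1$ implies $h\in E*F(\Sigma)$, and then $h\in E$.

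The seminorm $\max(C\nu,\mu\circ s)$ equals $\mu$ on $E$ and equals $C\nu$ on $A\cup B$. It is therefore preserved by $\varphi$. Extend it to $P$ by Lemma 2(b). Lemma 1, applied first to the tree of $P$ and then to $\mathcal T_0$, gives the strict form of (T3).

Finally, (H1) remains true when $E$ is replaced by a quotient $\bar E$. So $P$ maps to an HNN extension of $\bar E*F(\Sigma)$, which proves the CEP. ∎

We check (H1) using Stallings graphs. A connected directed graph labelled by $\Sigma$ is *folded* if no two edges with the same label have the same origin or the same terminus. Its fundamental group then embeds in $F(\Sigma)$. This subgroup is malnormal if no nonempty cyclically reduced word labels closed paths at two different vertices. Two such subgroups have no nontrivial conjugate elements if no nonempty cyclically reduced word labels a closed path in both graphs.

**Lemma 6.** *Let $\Sigma=\{a,b,c,c',d,e\}$. Let $w_j$ be distinct nonempty positive words in $a,b$. Let $p_j$ and $q_j$ be elements of the form $gzg'$, with $g,g'\in E$ and $z\in\Sigma$. Suppose that $\mu(s(p_j))$ and $\mu(s(q_j))$ are at most $C|w_j|$ for all $j$. Then*
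$$\alpha_j=w_j\,(c\,w_j\,d\,p_j\,e)\,w_j,\qquad \beta_j=w_j\,(c'\,w_j\,d\,q_j\,e)\,w_j$$
*satisfy (H1) and (H2).*

For a finite family, the assumption on $\mu$ is automatic.

*Proof.* Take the tree of prefixes of the $w_j$, directed away from its root, and the tree of suffixes, directed toward its root. Identify the two roots to a base point. For each $j$, join the vertex $w_j$ of the first tree to the vertex $w_j$ of the second by a new arc labelled $c\,w_j\,d\,r(p_j)\,e$. The resulting graph $\Theta$ is folded, and the $r(\alpha_j)$ form a basis of its fundamental group. Define $\Theta'$ in the same way from the $\beta_j$.

An edge labelled $c$ or $c'$ either begins an arc or is followed by an edge labelled $e$. Hence $cw_jd$ labels exactly one path in $\Theta$ and none in $\Theta'$. The symmetric statement holds for $c'w_jd$. Every nontrivial cyclically reduced closed path, read cyclically, crosses a whole arc. In a folded graph, two paths with the same label that agree at one position agree everywhere. The criteria above now give (H1).

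Let $x=\alpha_{j_1}^{\pm1}\cdots\alpha_{j_m}^{\pm1}$ be a reduced product. All cancellation takes place in the two trees, whereas the letters from $E$ stand at interior vertices of arcs. Thus $\nu(x)$ is the length of the corresponding reduced loop in $\Theta$, and it is at least $\sum_i|w_{j_i}|$. The same holds for $\varphi(x)$ in $\Theta'$. Since $\Theta$ and $\Theta'$ differ only in their labels, (H2) follows. ∎

**Proposition 7 (realizing a length function).** *If $(G,\ell)$ is effective, there is a finitely generated recursively presented group $G_1$ that is strictly $\ell$-tame over $G$. Moreover, $G$ is generated by an r.e. set of words in the generators of $G_1$, and $|g|_{G_1}\le C\ell(g)$ for some $C$ and all $g\in G$.*

*Proof.* Apply Lemmas 6 and 5 with $E=G$, the words $w\in\mathcal C$, and $p_w=a$, $q_w=a\bar w$. The required bound holds by (E2). In the resulting group $G_1$,
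$$\bar w=(wc'wda)^{-1}\,t\alpha_wt^{-1}\,(ew)^{-1}.\tag{1}$$
So $\Sigma\cup\{t\}$ generates $G_1$, and $|\bar w|_{G_1}\le6|w|+10$. With (E2), this gives the length estimate.

The relations $\bar u\bar v=\bar w$ from (E1) present $G$ on generators indexed by $\mathcal C$. Eliminating these generators by (1) gives an r.e. presentation of $G_1$ on $\Sigma\cup\{t\}$. ∎

**Proposition 8 (relative Rips construction).** *Let $E$ be finitely generated, $Q$ finitely presented, and $\theta:E\to Q$ a homomorphism. There is a group $P$, obtained from $E$ by adding finitely many generators and relations, such that:*

*(a) $P$ is strictly tame over $E$;*

*(b) $\theta$ extends to an epimorphism $\pi:P\to Q$ with finitely generated kernel $N$;*

*(c) if $\theta$ is injective, then $N$ meets every conjugate of $E$ trivially, and every nontrivial small subgroup of $N$ is infinite cyclic.*

*Proof.* Extend $\theta$ to an epimorphism $\pi:E'=E*F_0\to Q$, with $F_0$ free of finite rank. Let $X$ be a finite symmetric generating set of $E'$. Since $Q$ is finitely presented, the kernel of this map is the normal closure of a finite set $Y$.

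Apply Lemmas 6 and 5 to $E'$, using one word $w_j$ for each of the following pairs $(p_j,q_j)$:
$$(a,\;ay)\quad(y\in Y),\qquad (a,\;xzx^{-1})\quad(x\in X,\ z\in\Sigma),\qquad (ax,\;ax)\quad(x\in X).$$
The resulting group $P$ satisfies (a), by Lemma 4 and transitivity. Sending $\Sigma\cup\{t\}$ to $1$ respects all the new relations, so it extends $\pi$ to $P$.

Put $N=\langle\Sigma,t\rangle$. The first family of relations gives $Y\subset N$. The second gives $xF(\Sigma)x^{-1}\subset N$ for $x\in X$. A relation of the third family has the form $tU_1xU_2t^{-1}=U_3xU_2$ with $U_i\in F(\Sigma)$. Thus
$$x\,(U_2t^{-1}U_2^{-1})\,x^{-1}=U_1^{-1}t^{-1}U_3\in N,$$
and so $xtx^{-1}\in N$. Hence $N$ is normal. The group $P/N$ is a quotient of $E'/\langle\!\langle Y\rangle\!\rangle=Q$, and $N\le\ker\pi$. Therefore $N=\ker\pi$, proving (b).

If $\theta$ is injective, $N$ meets the conjugates of $E$ trivially. By (a), every nontrivial small subgroup of $N$ is then $\mathbb Z$ or $D_\infty$. In particular $N$ is torsion-free, which excludes $D_\infty$. ∎

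We will also use the standard presentation of a group extension:

> **(∗)** If $N\lhd P$ is finitely generated and $P/N$ is finitely presented, then $P$ is obtained from $N$ by adding finitely many generators and relations.

One adds lifts of the generators of $P/N$, relations describing their action on the generators of $N$, and lifts of the relators of $P/N$.

**Proposition 9 (two generators).** *For every finitely generated group $E$, there is a 2-generated group that is strictly tame over $E$ and is obtained from $E$ by adding finitely many generators and relations.*

*Proof.* Let $x_2,\ldots,x_k$ generate $E$, where $k\ge2$. Take $\Sigma=\{a,b\}$, $\alpha_1=a$, $\beta_1=b$, and for $2\le j\le k$ put
$$\alpha_j=b^j\,(a\,b^{2k+j}ab^2a)\,b^j,\qquad \beta_j=a^j\,(b\,x_j\,a^{2k+j}ba^2b)\,a^j.$$
The folded graph $\Theta$ of the $r(\alpha_j)$ consists of:

- a segment labelled $b^{2k}$, with vertices $-k,\ldots,k$ and base point $0$;
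- a loop labelled $a$ at $0$;
- for each $j\ge2$, an arc labelled $ab^{2k+j}ab^2a$ from $j$ to $-j$.

A nontrivial cyclically reduced closed path is a power of the loop or crosses an arc. A nonzero power of $a$ labels a closed path only at $0$, and $ab^{2k+j}a$ labels exactly one path. So $\bar A$ is malnormal. The graph $\Theta'$ of the $r(\beta_j)$ is obtained by interchanging $a$ and $b$, so $\bar B$ is malnormal too.

In $\Theta$, no path is labelled $aba$, and no closed path is labelled by a nonzero power of $b$. In $\Theta'$, the loop is labelled $b$, and every arc contains $aba$. This proves (H1). Condition (H2) follows as in Lemma 6, so Lemma 5 applies.

The resulting group is generated by $a$ and $t$: we have $b=tat^{-1}$, and the other relations express each $x_j$ in terms of $a,b,t$. ∎

## 4. A rope construction

The input is an exact sequence $1\to N\to P\to Q\to1$, with $N$ finitely generated and $Q$ finitely presented, together with an embedding of $N$ in a finitely presented group $T$.

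Choose a free group $F$ with finite basis $X$ and an epimorphism $F\to N$, $f\mapsto\bar f$, with kernel $R$. Apply Proposition 8 to $F\to N\le T$. We obtain a finitely presented group $\Gamma$, strictly tame over $F$, and an epimorphism $\pi:\Gamma\to T$. Its kernel $M$ is finitely generated, and
$$F\cap M=R.$$
By strict tameness, $\Gamma$ is torsion-free and $F$ is malnormal and undistorted in $\Gamma$. Also, every nontrivial small subgroup of $\Gamma$ is infinite cyclic and undistorted.

Let $\Gamma'$ be a second copy of $\Gamma$, and put
$$D=\Gamma*_M\Gamma',\qquad L=\langle F,F'\rangle\le D,\qquad W=P*_N(N\times F),\qquad V=W*_FD.$$
The group $D$ is finitely presented. By normal forms, $L=F*_RF'$.

Define $\psi:L\to V$ by
$$\psi(f)=\bar f f\in N\times F,\qquad \psi(f')=f'\qquad(f\in F).$$
Both formulas define homomorphisms, and they agree on $R$. We also need the following homomorphisms.

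| Map | Definition |
|---|---|
| $\sigma:V\to D$ | trivial on $P$, identity on $D$ |
| $\tau:V\to P$ | identity on $P$, trivial on $D$ |
| $\eta:V\to Q*D$ | the quotient map $P\to Q$ on $P$, identity on $D$ |
| $\chi:D\to T$ | $\pi$ on $\Gamma$, trivial on $\Gamma'$ |

Checking on $F$ and $F'$ gives
$$\sigma\psi(l)=l,\qquad \eta\psi(l)=l,\qquad \tau\psi(l)=\chi(l)\in N\qquad(l\in L).\tag{2}$$
In particular, $\psi$ is injective. Take a further copy $D^*$ of $D$, and define the *rope group*
$$H=V*_{\psi(L)=L^*}D^*,$$
where $\psi(l)$ is identified with $l^*$.

**Lemma 10.** *(a) $H$ is finitely presented, and $P$ has the CEP in $H$.*

*(b) If $P$ is torsion-free, so is $H$.*

*(c) If $P=N$, the inclusion $N\to T$ extends to a homomorphism $H\to T$.*

*Proof.* (a) Use the elements $\bar x$, $x\in X$, as generators of $N$. By (∗), $H$ has a presentation with finitely many generators, the relations $\omega(\bar X)=1$ for $\omega\in R$, and finitely many other relations. The latter include presentations of $D$ and $D^*$, and
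$$[\bar x,y]=1,\qquad x^*=\bar xx,\qquad (x')^*=x'\qquad(x,y\in X).$$
For $\omega\in R$, these finitely many relations already imply
$$\omega(\bar X)\,\omega=\omega^*=(\omega')^*=\omega'=\omega.$$
So all the relations $\omega(\bar X)=1$ are redundant.

Now let $P\to\bar P$ be an epimorphism, and let $\bar N$ be the image of $N$. The group $V$ maps to
$$\bar V=\bar P*_{\bar N}(\bar N\times F)*_FD.$$
The composite $L\to V\to\bar V$ is injective by (2), because $\sigma$ factors through $\bar V$. Hence $H$ maps to the amalgam $\bar V*_LD^*$, which contains $\bar P$.

(b) $H$ is an iterated amalgam of torsion-free groups.

(c) By (2), the map $\tau$ on $V$ and the map $\chi$ on $D^*$ agree on the amalgamated subgroup. ∎

**Corollary 11.** *Every finitely generated, recursively presented, torsion-free group $N$ embeds without distortion in a torsion-free finitely presented group.*

*Proof.* Choose $T$ by Theorem O, and form the rope group with $P=N$. By Lemma 10 it is finitely presented and torsion-free. It maps to $T$ by a homomorphism that is the identity on $N$, so $N$ is undistorted in it. ∎

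## 5. Subgroups of the rope group

**Proposition 12.** *For every finitely generated, recursively presented, torsion-free group $E$, there is a finitely presented group that is tame over $E$.*

*Proof.* By Corollary 11, embed $E$ in a torsion-free finitely presented group $Q$. Proposition 8 gives an exact sequence $1\to N\to P\to Q\to1$, with $P$ strictly tame over $E$. The groups $P$ and $N$ are finitely generated, recursively presented and torsion-free. By Corollary 11 again, embed $N$ without distortion in a torsion-free finitely presented group $T$.

Let $H$ be the rope group. By Lemma 10, $H$ is finitely presented and torsion-free, and $E$ has the CEP in $H$. It remains to prove malnormality, (T2) and (T3).

**Preliminaries.** On $W$, the map $\eta$ is the quotient map $W\to W/N=Q*F$. The preimages of $Q$ and $F$ in $W$ are $P$ and $N\times F$ respectively. Since $\tau$ is injective on $N$,
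$$(\tau,\eta):W\to P\times(Q*F)\quad\text{is injective.}\tag{3}$$

Let $\rho:H\to\Gamma$ be trivial on $P$ and the identity on each of the four copies of $\Gamma$. Put $H_0=\ker\rho$.

Let $\mathcal T$, $\mathcal T_V$, $\mathcal T_D$ and $\mathcal T_L$ be the Bass–Serre trees of
$$H=V*_LD^*,\qquad V=W*_F\Gamma*_M\Gamma',\qquad D=\Gamma*_M\Gamma',\qquad L=F*_RF',$$
respectively. We use $\mathcal T_D$ for $D^*$ as well, and we name base vertices by their groups. Since $H_0$ meets every conjugate of every copy of $\Gamma$ trivially:

- $H_0\cap D^*$ acts freely on $\mathcal T_D$;
- $H_0\cap V$ acts on $\mathcal T_V$ with trivial edge stabilizers, and only translates of the vertex $W$ can have nontrivial stabilizers.

The tree $\mathcal T_L$ is naturally a subtree of $\mathcal T_D$. It also maps $\psi$-equivariantly to $\mathcal T_V$, by sending its base edge to the segment $I$ with vertices $W,\Gamma,\Gamma'$. This map is locally injective, because $\psi(F)\cap F=R$ and $F'\cap M=R$. It is therefore an embedding that doubles distances. The stabilizer of $I$ in $V$ is $F\cap M=R\le\psi(L)$.

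Call the segments $\psi(l)I$, for $l\in L$, *blocks*. Their midpoints are exactly the vertices of type $\Gamma$ in the image of $\mathcal T_L$. We obtain:

> **(†)** If $v\in V$ maps a line in the image of $\mathcal T_L$ to a line in that image, then $v\in\psi(L)$.

Indeed, $v$ preserves vertex types, so it maps some block $\psi(l_1)I$ to a block $\psi(l_2)I$. Then $\psi(l_2)^{-1}v\psi(l_1)\in R$.

**Step 1. No nontrivial element of $H_0$ fixes a segment of length 3 in $\mathcal T$.**

The map $\rho\psi$ is injective on $F$ and on $F'$. So every nontrivial element of $H_0\cap\psi(L)$ is hyperbolic on $\mathcal T_V$, with axis in the image of $\mathcal T_L$. If $u$ and $vuv^{-1}$ are two such elements and $v\in V$, then (†) gives $v\in\psi(L)$.

Since $H_0$ is normal, it follows that no nontrivial element of $H_0$ fixes two edges at a $V$-vertex of $\mathcal T$. Every segment of length 3 has an interior $V$-vertex.

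**Step 2. If $1\ne u\in W\cap H_0$ and $huh^{-1}\in W$, then $h\in W$. Moreover, $E$ is malnormal in $H$.**

The elements $u$ and $huh^{-1}$ are elliptic on $\mathcal T_V$. By the proof of Step 1, neither is conjugate in $V$ into $\psi(L)$. So each fixes only the vertex $V$ of $\mathcal T$, which gives $h\in V$. Each also fixes only the vertex $W$ of $\mathcal T_V$, which gives $h\in W$.

Now suppose $u,huh^{-1}\in E\setminus\{1\}$. Since $E\le W\cap H_0$, we have $h\in W$. The element $\eta(u)$ is nontrivial and lies in the free factor $Q$ of $Q*F$, as does its conjugate by $\eta(h)$. Hence $\eta(h)\in Q$, that is, $h\in P$. Malnormality of $E$ in $P$ gives $h\in E$.

**Step 3. In the actions of $D$ on $\mathcal T_D$, of $V$ on $\mathcal T_V$, and of $H$ on $\mathcal T$, no hyperbolic element is conjugate to its inverse.**

Call a subgroup $A\le B$ *square-closed* if $g\in B$ and $g^2\in A$ imply $g\in A$. Suppose the edge groups of a splitting are square-closed in the adjacent vertex groups. Then $g$ and $g^2$ always have the same fixed vertices. Indeed, if $g^2$ is elliptic, so is $g$, and no edge leaving $\operatorname{Fix}(g)$ can be fixed by $g^2$.

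An element $g$ that inverts a hyperbolic element would reflect its axis, so $g^2$ would fix the axis pointwise while $g$ would not. It therefore suffices to check that all edge groups are square-closed.

*The trees $\mathcal T_D$ and $\mathcal T_V$.* The subgroup $M$ is square-closed in $\Gamma$, since $T$ is torsion-free. A malnormal subgroup of a torsion-free group is square-closed. So $F$ is square-closed in $\Gamma$ and in $Q*F$, and hence $N\times F$ is square-closed in $W$.

Square roots are unique in $N$. Indeed, if $p^2=q^2$, then $\langle p,q\rangle$ is a quotient of the Klein bottle group. It is therefore small, hence trivial or infinite cyclic by Proposition 8(c), and so $p=q$. It follows that the graph of any homomorphism $F\to N$ is square-closed in $N\times F$. In particular, $F$ and $\psi(F)$ are square-closed in $W$. This settles $\mathcal T_D$ and $\mathcal T_V$.

*The subgroup $\psi(L)\le V$.* Let $g\in V$ and $g^2\in\psi(L)$. If $g^2$ is hyperbolic on $\mathcal T_V$, then $g$ preserves its axis, and (†) gives $g\in\psi(L)$. Otherwise, after conjugation in $\psi(L)$, the element $g^2$ lies in $\psi(F)$ or in $F'$. Since $g$ fixes the same vertices as $g^2$, it lies in $W$ or in $\Gamma'$ respectively. By the above, it lies in $\psi(F)$ or in $F'$.

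*The subgroup $L\le D$.* Let $g\in D$ and $g^2\in L$. The elliptic case is handled in the same way. In the hyperbolic case, $g$ maps some edge of $\mathcal T_L$ to an edge of $\mathcal T_L$. Since $M$ is normal in $D$, we can write $g=lm$ with $l\in L$ and $m\in M$. Now $\rho(g)^2\in\rho(L)=F$, so $\rho(g)\in F$. Hence
$$m=\rho(l)^{-1}\rho(g)\in F\cap M\le L,$$
and $g\in L$. This settles $\mathcal T$.

**Step 4. Construction of the witness.**

Let $\mu$ be a seminorm on $E$, and let $\lambda_P$ witness strict $\mu$-tameness of $P$. Let $d_V$ be the displacement of the vertex $W$ in $\mathcal T_V$, and $d_D$ the displacement of the vertex $\Gamma$ in $\mathcal T_D$. Let $\delta$ be the seminorm on $Q*D$ that adds up the word lengths of the $D$-syllables.

By (2), $\delta\eta\psi(l)=|l|_D$ for $l\in L$. There is a constant $C\ge1$ such that, for all $l\in L$,
$$d_V(\psi(l))=2d_D(l)\le C|l|_D,\qquad \lambda_P(\tau\psi(l))=\lambda_P(\chi(l))\le C|l|_D.$$
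For the second inequality, each of $\lambda_P(\chi(l))$, $|\chi(l)|_N$, $|\chi(l)|_T$, $|l|_D$ is at most a constant multiple of the next. This is where we use that $N$ is undistorted in $T$.

The seminorm
$$\lambda_V=\max(\lambda_P\circ\tau,\ d_V,\ C\,\delta\circ\eta)$$
therefore satisfies $\lambda_V|_P=\lambda_P$ and $\lambda_V(\psi(l))=C|l|_D$. Apply Lemma 2(a) to $\lambda_V$ on $V$ and $C|\cdot|_{D^*}$ on $D^*$, and add $|\rho(\cdot)|_\Gamma$ to the result. We obtain a seminorm $\lambda$ on $H$ such that:

- $\lambda|_P=\lambda_P$, which gives (T2);
- $\lambda\ge\lambda_V$ on $V$, and $\lambda\ge|\cdot|_{D^*}$ on $D^*$;
- $\lambda$ is at least $|\rho(\cdot)|_\Gamma$, and at least the displacement in $\mathcal T$.

**Step 5. Condition (T3) holds for small subgroups $S\le W$.**

If $\eta(S)$ is conjugate into $Q$ in $Q*F$, then $S$ is conjugate into $P$, and we use the witness $\lambda_P$.

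Otherwise, Lemma 1 shows that $\eta(S)$ is infinite cyclic and undistorted for the seminorm on $Q*F$ that counts letters of $X^{\pm1}$. Now $F$ is undistorted in $\Gamma$, and $\Gamma$ is a retract of $D$. So $\eta(S)$ is $\delta$-undistorted. If $S\cap N=1$, it follows that $S$ is infinite cyclic and $\lambda$-undistorted.

If $S\cap N\ne1$, the small group $\tau(S)\le P$ meets $N$ nontrivially, so it is not conjugate in $P$ into $E$. It is therefore infinite cyclic and $\lambda_P$-undistorted. By (3), $S$ embeds in $\tau(S)\times\eta(S)\cong\mathbb Z^2$. Since $\lambda\ge\max(\lambda_P\circ\tau,\delta\circ\eta)$ on $S$, the group $S$ is $\lambda$-undistorted.

**Step 6. Condition (T3) holds for small subgroups $S$ not conjugate into $W$.**

The group $\rho(S)$ is trivial, or infinite cyclic and undistorted in $\Gamma$. Put $S_0=S\cap H_0$. If $S_0=1$, then $S$ is infinite cyclic and $\lambda$-undistorted.

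Suppose $S_0\ne1$. Since $S_0$ is normal in $S$, Step 2 shows that $S_0$ is not conjugate into $W$. By Step 1, Lemma 1 applies to the action of $S_0$ on $\mathcal T$. If $S_0$ fixes a vertex, we conjugate it into $V$ or $D^*$ and apply Lemma 1 to $\mathcal T_V$ or $\mathcal T_D$. As $H$ is torsion-free, we find that $S_0=\langle u\rangle$, where a conjugate of $u$ is hyperbolic on one of these three trees. By Step 4,
$$\lambda(u^m)\ge\varepsilon|m|\qquad(m\in\mathbb Z)$$
for some $\varepsilon>0$. If $\rho(S)=1$, we are done.

Otherwise $S=\langle u\rangle\rtimes\langle v\rangle$, with $\rho(v)\ne1$. Suppose $vuv^{-1}=u^{-1}$. By Step 3, $u$ is elliptic on $\mathcal T$. Its fixed subtree is $v$-invariant, and is bounded by Step 1. So $S$ fixes a vertex, and we may assume $S\le V$ or $S\le D^*$. The element $u\in H_0$ is not conjugate into $W$, so it is hyperbolic on $\mathcal T_V$ or $\mathcal T_D$. This contradicts Step 3.

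Thus $S=\langle u,v\rangle\cong\mathbb Z^2$. After decreasing $\varepsilon$, we have
$$\lambda(u^mv^n)\ge|\rho(v)^n|_\Gamma\ge\varepsilon|n|,\qquad \lambda(u^mv^n)\ge\varepsilon|m|-|n|\lambda(v).$$
Together these bound $|m|+|n|$ by a constant multiple of $\lambda(u^mv^n)$. So $S$ is $\lambda$-undistorted. ∎

## 6. Proofs of the main results

**Theorem 13.** *For every finitely generated recursively presented group $E$, there is a 2-generated finitely presented group that is tame over $E$.*

*Proof.* Embed $E$ in a finitely presented group $Q$. Proposition 8 gives an exact sequence $1\to N\to P\to Q\to1$, with $P$ tame over $E$. The group $N$ is finitely generated, recursively presented and torsion-free. By Proposition 12, some finitely presented group $K$ is tame over $N$.

The amalgam $P*_NK$ is finitely presented by (∗), and is tame over $P$ by Lemma 4. Apply Proposition 9 to it, and use transitivity. ∎

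**Proof of Theorem A.** Take $G_1$ from Proposition 7, and apply Theorem 13 to $G_1$ to obtain $H$. Then $G$ is an r.e. subgroup of $H$, and $H$ is $\ell$-tame over $G$. This gives (ii).

Let $\lambda$ be a witness. For suitable constants and all $g\in G$,
$$\ell(g)=\lambda(g)\le C_1|g|_H\le C_2|g|_{G_1}\le C_3\ell(g),$$
which gives (i).

The list in (iii) and the assertions about distortion follow from (T3). Finite subgroups are conjugate into $G$. If an abelian subgroup meets a conjugate of $G$ nontrivially, it lies in that conjugate by malnormality. This proves the remaining assertions. ∎

**Proof of Corollary B.** Give the group the effective length function of case 2 in the introduction, and apply Theorem A. Every small subgroup of $H$ is virtually abelian or conjugate to a small subgroup of $G$. In either case it is virtually solvable. ∎

**Proof of Corollary C.** We follow Sapir's strategy [Sa] of prescribing a length function for which RD fails.

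Property RD asks for a polynomial $p$ with the following property: if $f$ is supported in the ball of radius $n$, then convolution by $f$ on $\ell^2(H)$ has norm at most $p(n)\|f\|_2$.

Let $G$ be free on $x_1,x_2,\ldots$. Give weight $n$ to each element $x_n^k$ with $1\le|k|\le2^n$, and let $\ell$ be the resulting weighted word length. In syllable normal form,
$$\ell(x_{n_1}^{k_1}\cdots x_{n_m}^{k_m})=\sum_i n_i\left\lceil |k_i|/2^{n_i}\right\rceil .$$
There are at most $4^n$ generators of weight $n$, hence at most $8^n$ products of total weight $n$. So $\ell$ is a computable length function, and $(G,\ell)$ is effective. Let $H$ be given by Theorem A.

On $\langle x_1,\ldots,x_n\rangle$, the function $\ell$ is at least $2^{-n}$ times the usual word length. Hence every cyclic subgroup of $G$ is undistorted in $H$. Since $G$ is free, Theorem A(iii) shows that every small subgroup of $H$ is trivial or an undistorted copy of $\mathbb Z$ or $\mathbb Z^2$.

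Let $f_n$ be the indicator function of $\{x_n^k:1\le k\le2^n\}$. By Theorem A(i), it is supported in a ball of radius $Cn$, with $C$ independent of $n$. We have $\|f_n\|_2=2^{n/2}$. Testing on indicator functions of long intervals in $\langle x_n\rangle$ shows that convolution by $f_n$ has norm $2^n$. Property RD would give $2^{n/2}\le p(Cn)$ for all $n$, which is impossible. ∎

**Remark (word problem).** Suppose $G$ is finitely generated with solvable word problem and $\ell$ is its word length. Then $H$ can be chosen with solvable word problem, as in [Wa].

To see this, apply Theorem 13 directly to $G$. Replace each use of Theorem O by the following consequence of [BORS]: every finitely generated group with solvable word problem embeds without distortion in a finitely presented group with solvable word problem. By normal forms, it then suffices to decide membership in each edge group as the construction proceeds.

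- The groups $A$ and $B$ in Propositions 8 and 9 are finitely generated, and membership is decided using $r$.
- The subgroups $N\le P$ and $M\le\Gamma$ are kernels of maps to groups with solvable word problem.
- The subgroups $N\le N\times F$, $F\le W$, $F\le D$, $N\le T$ and $N\le K$ are undistorted.
- An element $g\in D$ lies in $L$ exactly when $\rho(g)\in F$ and its image in $D/M=T*T'$ lies in $N*N'$.
- An element $v\in V$ lies in $\psi(L)$ exactly when $\sigma(v)\in L$ and $v=\psi\sigma(v)$.
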